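\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ki}{\mathfrak{i}}
\newcommand{\kj}{\mathfrak{j}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\de}{\delta}
\renewcommand{\phi}{\varphi}

\title{Incompressibility of orthogonal Grassmannians without motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_2$ be the variety of totally isotropic planes of a nondegenerate quadratic form of odd dimension. Mathews proved that $X_2$ is $2$-incompressible if $\deg\CH(X_2)=4\Z$ and the second higher Witt index of the form is $1$. We give a short proof that uses neither motives nor Schubert calculus. Its main ingredients are homotopy invariance of Chow groups, Springer's theorem, and the fact that twice a line on a quadric is a plane section. One further lemma extends the proof to isotropic subspaces of any dimension.
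\end{abstract}
\maketitle

\section{Preliminaries}

This section fixes terminology and lists the standard facts on which the proof rests. The base field $F$ has arbitrary characteristic, $\bar F$ is its algebraic closure, and varieties are integral. We use canonical dimension \cite{BR05,KM06} in its geometric form.

\begin{dfn}\label{cddef}
Let $X$ be a smooth complete variety. Consider pairs of morphisms $g,g':X'\to X$ from a variety $X'$, where $g$ is dominant and $F(X')/F(X)$ is finite of odd degree. The least possible dimension of the image of $g'$ is the \emph{canonical $2$-dimension} $\cdim_2(X)$. Allowing only birational $g$ gives the \emph{canonical dimension} $\cdim(X)$. The variety $X$ is \emph{$2$-incompressible} if $\cdim_2(X)=\dim(X)$.
\end{dfn}

Thus $\cdim_2(X)\leq\cdim(X)\leq\dim(X)$.

Let $\phi$ be a nondegenerate quadratic form, in the sense of \cite{EKM08}, and let $\ki_0(\phi)$ be its Witt index. Its generic splitting tower starts with $F_0=F$, and $F_k$ is the function field of the quadric of the anisotropic part of $\phi_{F_{k-1}}$. The \emph{absolute} and \emph{relative higher Witt indices} are
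$$\kj_k(\phi)=\ki_0(\phi_{F_k}),\qquad \ki_k(\phi)=\kj_k(\phi)-\kj_{k-1}(\phi).$$
We need two classical facts about them.
\begin{itemize}
\item[(W1)] The Witt indices of $\phi$ over all extension fields of $F$ are exactly the numbers $\kj_0(\phi)<\kj_1(\phi)<\cdots$ (Knebusch \cite{K76}; see \cite[\S 25]{EKM08}).
\item[(W2)] The Witt index is unchanged by a purely transcendental extension, and also by a finite extension of odd degree (Springer's theorem; see \cite[\S 7 and Cor.~18.5]{EKM08}).
\end{itemize}

For Chow groups we use the projection formula, flat base change, and the following two properties \cite[\S 52 and \S 57]{EKM08}.
\begin{itemize}
\item[(C1)] If $U\subset P$ is open, then $\CH(P\setminus U)\to\CH(P)\to\CH(U)\to 0$ is exact.
\item[(C2)] If $U\to S$ is flat of constant relative dimension, and its fiber over each point $s$ is an affine space over $F(s)$, then the pull-back $\CH(S)\to\CH(U)$ is surjective.
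\end{itemize}

\section{Introduction}

From now on $\phi$ is defined on a space $V$ of dimension $2n+1$, and orthogonality refers to its polar form. For $0\leq d\leq n$, the totally isotropic subspaces of dimension $d$ form a smooth, projective, geometrically integral variety $X_d$. In particular, $X_0=\Spec F$, and $X_1$ is the quadric of $\phi$. We write $\deg\CH(X_d)$ for the group of degrees of zero-cycles on $X_d$.

The two extreme ranks were understood first; see \cite{KM03} and \cite[Chs.~XIV and XVI]{EKM08}.

\begin{theorem}[Karpenko, Merkurjev]
An anisotropic quadric $X_1$ with $\ki_1(\phi)=1$ is $2$-incompressible. So is $X_n$ when $\deg\CH(X_n)=2^n\Z$.
\end{theorem}

Our subject is the result for rank $2$, proved in \cite{M09}. Here $n\geq 2$.

\begin{theorem}[Mathews]\label{main}
Suppose that $\deg\CH(X_2)=4\Z$ and $\ki_2(\phi)=1$. Then $X_2$ is $2$-incompressible, so that
$$\cdim_2(X_2)=\cdim(X_2)=\dim(X_2)=4n-5.$$
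\end{theorem}

Mathews decomposes the motive of $X_2\times X_2$ by the method of Chernousov and Merkurjev \cite{CM06}. He controls the hardest summand by comparing the Pieri formulas of Pragacz and Ratajski \cite{PR96} in types $B$ and $C$. He also conjectured the analogous statement for every rank.

Karpenko \cite{Ka11} proved that conjecture, for forms of any dimension, and so gave a second proof of Theorem \ref{main}. His argument is an induction on the dimension of the form. It relies on the structure theory of upper motives, on their relation to canonical dimension, on motivic decompositions of isotropic Grassmannians, and on a Chow ring computation of Vishik.

The proof below needs none of this theory and none of the results just quoted. We list generators for the correspondences on $X_2$, using only (C1) and (C2), and compute their multiplicities. For the one kind of generator that is not immediate, the multiplicity is an intersection number with a line on the quadric $X_1$. It is even because twice a line is a plane section.

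Several ideas are taken from the earlier proofs. The plan of comparing the multiplicities of a correspondence and its transpose, and the role of Springer's theorem in it, follow \cite{M09}, which also contains the case $d=2$ of Proposition \ref{witt}. Sorting pairs of subspaces by relative position is the geometry behind \cite{CM06}, and Lemma \ref{gen} is an elementary substitute for that decomposition. Both \cite{M09} and \cite[Cor.~6]{Ka11} exploit the degree hypothesis through classes whose doubles are defined over $F$. The simplification lies in computing the multiplicity directly on the quadric, so that nothing has to be known about the Chow ring or the motive of $X_2$.

Theorem \ref{main} is proved in Sections \ref{secwitt}--\ref{secproof}. The first two of these allow any rank $1\leq d\leq n$, since this costs nothing, and the reader may take $d=2$. Section \ref{secall}, which is not needed for Theorem \ref{main}, recovers Karpenko's theorem for forms of odd dimension.

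\section{Higher Witt indices}\label{secwitt}

We start with the usual coordinates on the big cell.

\begin{lemma}\label{cell}
Let $\psi$ be a nondegenerate quadratic form over a field $K$, and let $B$ be a totally isotropic subspace of dimension $s$. The variety of totally isotropic subspaces $A$ of dimension $s$ with $A\cap B^\perp=0$ is an affine space over $K$, of dimension $s(\dim\psi-2s)+\binom s2$.
\end{lemma}

\begin{proof}
Let $b$ be the polar form. Extend a basis $u_1,\ldots,u_s$ of $B$ to mutually orthogonal hyperbolic pairs $(u_i,v_i)$, with orthogonal complement $W$. A complement $A$ to $B^\perp=B\oplus W$ has a unique basis of the form
$$v_i+w_i+\sum\nolimits_j c_{ij}u_j\qquad (1\leq i\leq s,\ w_i\in W).$$
It is totally isotropic exactly when $c_{ii}=-\psi(w_i)$ and $c_{ij}+c_{ji}=-b(w_i,w_j)$ for $i<j$. So the $w_i$ and the $c_{ij}$ with $i<j$ are free coordinates.
\end{proof}

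In particular, $\dim X_2=2(2n-3)+1=4n-5$. The hypothesis on the higher Witt index is used only in the next statement.

\begin{proposition}\label{witt}
Suppose that $\deg\CH(X_d)=2^d\Z$ and $\ki_d(\phi)=1$. Then $\phi$ has Witt index $d$ over every finite extension of $F(X_d)$ of odd degree.
\end{proposition}

\begin{proof}
A Witt index smaller than $d$ can be raised by a quadratic extension. So there is a tower $F=K_0\subset\cdots\subset K_s$ of quadratic extensions with
$$\ki_0(\phi_{K_0})<\cdots<\ki_0(\phi_{K_{s-1}})<d\leq\ki_0(\phi_{K_s}).$$
Since $X_d$ has a $K_s$-point, $s\geq d$. Hence $0,1,\ldots,d-1$ all occur as Witt indices, and (W1) gives $\kj_{d-1}(\phi)=d-1$. Therefore $\kj_d(\phi)=d$, that is, $\phi$ has Witt index $d$ over $E:=F_d$.

By Lemma \ref{cell}, $E(X_d)/E$ is purely transcendental, so the Witt index over $E(X_d)$ is still $d$. Over the subfield $F(X_d)$ it is then at most $d$, and it is at least $d$ because $X_d$ has a point there. Now apply Springer's theorem.
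\end{proof}

\section{Generators and multiplicities}\label{secgen}

Put $X=X_d$ and $e=\dim X$. The \emph{multiplicity} of $\de\in\CH_e(X\times X)$ is the integer $\mult(\de)$ such that the first projection pushes $\de$ forward to $\mult(\de)[X]$. The second projection gives the multiplicity $\mult(\de^t)$ of the transpose.

For $0\leq k\leq d$, let $I_k$ be the variety of flags $L\subset B$ with $L\in X_k$ and $B\in X$. It has projections
$$X_k\xleftarrow{\ p\ }I_k\xrightarrow{\ q\ }X.$$
Both are smooth and projective. The fiber of $q$ over $B$ is the ordinary Grassmannian $\Gr_k(B)$. The fiber of $p$ over $L$ consists of the totally isotropic subspaces of dimension $d-k$ in $L^\perp/L$. Its dimension $r_k$ is positive when $k<d$. Let
$$P_k=I_k\times_{X_k}I_k=\{(L,A,B):L\subset A\cap B\}.$$
Denote by $\pi_1$, $\pi_2$ and $f$ the morphisms taking $(L,A,B)$ to $(L,A)\in I_k$, to $(L,B)\in I_k$ and to $(A,B)\in X\times X$, respectively. For a closed subvariety $T\subset I_k$ of dimension $e-r_k$, set
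$$\de_T=f_*\pi_2^*[T]\in\CH_e(X\times X).$$

\begin{lemma}\label{gen}
The group $\CH_e(X\times X)$ is generated by the classes $\de_T$, for $0\leq k\leq d$, and the classes of closed subvarieties $Z$ with $\ki_0(\phi_{F(Z)})>d$.
\end{lemma}

\begin{proof}
Let $Z\subset X\times X$ be a closed subvariety of dimension $e$. Its generic point is a pair $(A,B)$ of subspaces defined over $F(Z)$. Put $L=A\cap B^\perp$ and $k=\dim L\leq d$. We show that $[Z]$ lies in the group generated by the listed classes, by descending induction on $k$.

The subspace $L+B$ is totally isotropic. So if $L\not\subset B$, then $\ki_0(\phi_{F(Z)})>d$ and we are done. Otherwise $(L,A,B)$ is an $F(Z)$-point of $P_k$. Its closure $Z'$ maps birationally onto $Z$, so $f_*[Z']=[Z]$.

Every point $(L',A',B')$ of $P_k$ satisfies $L'\subset A'\cap B'^\perp$. Let $U\subset P_k$ be the open set where equality holds. The fibers of $\pi_2:U\to I_k$ are affine spaces, by Lemma \ref{cell} applied to $B'/L'\subset L'^\perp/L'$. By (C2) and (C1),
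$$[Z']=\pi_2^*\beta+\gamma,$$
where $\beta\in\CH_{e-r_k}(I_k)$ and $\gamma$ is represented by a cycle on $P_k\setminus U$. Apply $f_*$. The first term becomes a combination of classes $\de_T$. The second becomes a combination of subvarieties on which $\dim(A'\cap B'^\perp)>k$. These are covered by the induction hypothesis, and for $k=d$ there are none.
\end{proof}

When $k=d$ we have $T=I_d=X$, and $\de_T$ is the diagonal. For the other $\de_T$, fix a point $A\in X(\bar F)$ and view $\Gr_k(A)$ as a subvariety of $(X_k)_{\bar F}$. Degrees and multiplicities may be computed over $\bar F$.

\begin{lemma}\label{mult}
If $k<d$, then
$$\mult(\de_T^t)=0,\qquad \mult(\de_T)=\deg\bigl(p_*[T]\cdot[\Gr_k(A)]\bigr).$$
\end{lemma}

\begin{proof}
The second projection maps the support of $\de_T$ into $q(T)$, which has dimension at most $e-r_k<e$. This gives the first equality. For the second, flat base change gives
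$$\mult(\de_T)[X]=q_*\pi_{1*}\pi_2^*[T]=q_*p^*p_*[T].$$
Multiply by the class of the point $A$ and take degrees. By the projection formula the result is $\deg(p_*[T]\cdot p_*q^*[A])$, and $p_*q^*[A]=[\Gr_k(A)]$.
\end{proof}

\section{Proof of $2$-incompressibility}\label{secproof}

We now take $d=2$ and prove Theorem \ref{main}, in the following more precise form.

\begin{theorem}\label{precise}
Suppose that $\deg\CH(X_2)=4\Z$ and $\ki_2(\phi)=1$. Then
\begin{equation}\label{mod}
\mult(\de)\equiv\mult(\de^t)\pmod 2
\end{equation}
for every $\de\in\CH_{4n-5}(X_2\times X_2)$, and $X_2$ is $2$-incompressible.
\end{theorem}

\begin{proof}
It is enough to verify \eqref{mod} on the generators of Lemma \ref{gen}.

Let $\de=[Z]$ with $\ki_0(\phi_{F(Z)})>2$. Each of the two multiplicities is either $0$ or the degree of a finite extension $F(Z)/F(X)$. Such a degree is even by Proposition \ref{witt}.

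Let $\de=\de_T$. If $k=2$, then $\de$ is the diagonal, which is symmetric. If $k<2$, then $\mult(\de^t)=0$ by Lemma \ref{mult}, and we must show that $\mult(\de)$ is even. For $k=0$, the subvariety $T$ is a closed point of $X$, and $\mult(\de)=\deg T\in4\Z$.

For $k=1$, the variety $\Gr_1(A)$ is the line $\ell=\PP(A)$ on the quadric $(X_1)_{\bar F}\subset\PP^{2n}$. Choose $v\in A^\perp$ with $\phi(v)\neq0$; this is possible since $A^\perp/A$ is nonzero and nondegenerate. For $a\in A$ we have
\begin{equation}\label{square}
\phi(a+tv)=\phi(v)\,t^2.
\end{equation}
So the plane $\PP(A\oplus\bar Fv)$ cuts the quadric in the line $\ell$ counted twice. If $h\in\CH^1(X_1)$ is the hyperplane class, this says that $h^{2n-2}=2[\ell]$ over $\bar F$. Lemma \ref{mult} now gives
$$2\mult(\de)=\deg\bigl(p_*[T]\cdot h^{2n-2}\bigr)=\deg q_*\bigl([T]\cdot p^*h^{2n-2}\bigr).$$
The right side is the degree of a zero-cycle on $X_2$ defined over $F$, so it lies in $4\Z$. Hence $\mult(\de)$ is even, and \eqref{mod} is proved.

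Finally, let $g,g':X'\to X$ be as in Definition \ref{cddef}, and let $Z$ be the closure of the image of $(g,g'):X'\to X\times X$. Since $F(X)\subset F(Z)\subset F(X')$, the variety $Z$ has dimension $e$ and $\mult([Z])$ is odd. By \eqref{mod}, $\mult([Z]^t)\neq0$. So $Z$ dominates the second factor, and $g'$ is dominant. Thus $\cdim_2(X_2)=\dim(X_2)=4n-5$, which forces $\cdim(X_2)=4n-5$ as well.
\end{proof}

\section{Arbitrary rank}\label{secall}

For general $d$, only the relation $h^{2n-2}=2[\ell]$ needs a replacement. Divisibility statements like the following are familiar from Schubert calculus in type $B$ (compare \cite{PR96}). We derive it by applying \eqref{square} repeatedly.

\begin{lemma}\label{double}
Let $1\leq k\leq d\leq n$ and $A\in X_d(\bar F)$. Then $2^k[\Gr_k(A)]$ is in the image of $\CH(X_k)\to\CH((X_k)_{\bar F})$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the variety of totally isotropic flags $0=L_0\subset L_1\subset\cdots\subset L_k$ with $\dim L_i=i$. Let $\Phi_i\subset\Phi_{\bar F}$ be the locus where $L_i\subset A$. It is a tower of projective bundles and smooth quadric bundles, hence smooth. Choose $v\in A^\perp$ with $\phi(v)\neq0$, and put $W=A\oplus\bar Fv$.

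Fix $1\leq i\leq k$, and let $N=L_i/L_{i-1}$, a line bundle on $\Phi$. On $\Phi_{i-1}$ we have $L_{i-1}\subset W\subset L_{i-1}^\perp$. So the natural map $N\to L_{i-1}^\perp/W$ is a section of a vector bundle of rank $m=2n+1-d-i$, and it vanishes where $L_i\subset W$. By \eqref{square}, $\PP(W/L_{i-1})$ cuts the quadric of $L_{i-1}^\perp/L_{i-1}$ in $\PP(A/L_{i-1})$ counted twice. The zero scheme therefore has cycle $2[\Phi_i]$, of codimension $(2n+1-2i)-(d-i)=m$ in $\Phi_{i-1}$. It follows that this cycle represents the top Chern class of the bundle \cite[Prop.~14.1]{F98}.

Since $W$ is a trivial bundle of rank $d+1$, that Chern class is the restriction of
$$\gamma_i=c_m\bigl([\Hom(N,L_{i-1}^\perp)]-(d+1)[N^\vee]\bigr)\in\CH(\Phi),$$
which is defined over $F$. Thus $\gamma_i\cdot[\Phi_{i-1}]=2[\Phi_i]$, and $\gamma_1\cdots\gamma_k=2^k[\Phi_k]$ over $\bar F$.

The projection $\rho:\Phi\to X_k$ is a tower of projective bundles, so $\rho_*\xi=[X_k]$ for some $\xi\in\CH(\Phi)$. As $[\Phi_k]=\rho^*[\Gr_k(A)]$, the class $\rho_*(\xi\gamma_1\cdots\gamma_k)$ becomes $2^k[\Gr_k(A)]$ over $\bar F$.
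\end{proof}

\begin{theorem}[Karpenko \cite{Ka11}]
Let $1\leq d\leq n$. If $\deg\CH(X_d)=2^d\Z$ and $\ki_d(\phi)=1$, then $X_d$ is $2$-incompressible.
\end{theorem}

\begin{proof}
Let $T\subset I_k$ be as in Section \ref{secgen}, with $k<d$. Choose $\eta\in\CH(X_k)$ that becomes $2^k[\Gr_k(A)]$ over $\bar F$, taking $\eta=1$ if $k=0$. By Lemma \ref{mult},
$$2^k\mult(\de_T)=\deg q_*\bigl([T]\cdot p^*\eta\bigr)\in2^d\Z.$$
So $\mult(\de_T)$ is even, while $\mult(\de_T^t)=0$. The remaining generators of Lemma \ref{gen} are the diagonal and the classes $[Z]$ with $\ki_0(\phi_{F(Z)})>d$. Both multiplicities of such a $[Z]$ are even by Proposition \ref{witt}. Hence \eqref{mod} holds on $X_d$, and the last paragraph of the proof of Theorem \ref{precise} shows that $\cdim_2(X_d)=\dim(X_d)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR05}
G.~Berhuy and Z.~Reichstein, \emph{On the notion of canonical dimension for algebraic groups}, Adv. Math. \textbf{198} (2005), 128--171.

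\bibitem{CM06}
V.~Chernousov and A.~Merkurjev, \emph{Motivic decomposition of projective homogeneous varieties and the Krull--Schmidt theorem}, Transform. Groups \textbf{11} (2006), 371--386.

\bibitem{EKM08}
R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ., vol.~56, 2008.

\bibitem{F98}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Ka11}
N.~Karpenko, \emph{Incompressibility of orthogonal grassmannians}, C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 1131--1134; arXiv:1107.0438.

\bibitem{KM03}
N.~Karpenko and A.~Merkurjev, \emph{Essential dimension of quadrics}, Invent. Math. \textbf{153} (2003), 361--372.

\bibitem{KM06}
N.~Karpenko and A.~Merkurjev, \emph{Canonical $p$-dimension of algebraic groups}, Adv. Math. \textbf{205} (2006), 410--433.

\bibitem{K76}
M.~Knebusch, \emph{Generic splitting of quadratic forms. I}, Proc. London Math. Soc. (3) \textbf{33} (1976), 65--93.

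\bibitem{M09}
B.~G.~Mathews, \emph{Incompressibility of orthogonal Grassmannians of rank $2$}, preprint (2009), arXiv:0903.4243.

\bibitem{PR96}
P.~Pragacz and J.~Ratajski, \emph{A Pieri-type theorem for Lagrangian and odd orthogonal Grassmannians}, J. Reine Angew. Math. \textbf{476} (1996), 143--189.

\end{thebibliography}

\end{document}
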